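# Inconsistency of the residual squares criterion and a general selection rule for local likelihood regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smoothing parameter of a local polynomial or local likelihood estimator is often chosen with the residual squares criterion of Fan and Gijbels, either directly or as the pilot of a two-stage refined rule. We show that this criterion is inconsistent. With a circular covariate and Poisson or Bernoulli responses, the pilot has the wrong order for every smooth nonconstant regression function. With normal responses it has the right order only if the design is uniform and the variance is constant, and the final estimator can have integrated squared error of order $n^{-2/3}$ instead of $n^{-4/5}$. On an interval the criterion fails even for a uniform design and constant variance.

We then study a penalized integrated local likelihood criterion. It satisfies a finite-sample oracle inequality for general response families and for every design on a sphere of any dimension, and it attains minimax rates without logarithmic loss. Used as a pilot, it makes the refined rule consistent and yields asymptotically exact simultaneous confidence bands.

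*Keywords:* Circular data, Data-driven smoothing, Local likelihood, Oracle inequality, Simultaneous confidence bands.

## 1 Introduction

Local likelihood extends kernel regression to counts, binary outcomes and other non-Gaussian responses (Tibshirani and Hastie, 1987; Fan, Heckman and Wand, 1995). Alonso-Pena, Gijbels and Crujeiras (2022) developed the method for circular covariates. One of their main aims was an automatic choice of the concentration parameter that works across response families. They also pointed to hyperspherical covariates and simultaneous confidence bands as further steps.

Their selector is the circular version of a classical procedure, introduced by Fan and Gijbels (1995; 1996, Ch. 4) and extended to likelihood models by Fan, Farmen and Gijbels (1998). A pilot bandwidth is found by minimizing an integrated *residual squares criterion*. The pilot fit provides estimates of bias and variance, and the *refined rule* minimizes the resulting estimate of the integrated mean squared error. Rates for the second stage were obtained by Fan, Gijbels, Hu and Huang (1996) and Fan and Huang (1999). The first stage is justified by computing the expectation of the criterion at one point. We know of no analysis of its actual minimizer.

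The first part of this paper gives that analysis, and the conclusion is negative (Theorems 1 and 2). The total weight that the criterion assigns to each squared error changes with the bandwidth. This produces terms larger than the bias and variance terms that the criterion is meant to balance.

As an example, suppose that wind direction has density proportional to $e^{\cos\theta}$ and that a normal response has variance $2+\cos\theta$. The response is then most variable around the prevailing wind. Whatever the smooth regression function, the refined rule gives integrated squared error of exact order $n^{-2/3}$, while a deterministic bandwidth achieves $n^{-4/5}$.

The second part provides a remedy. When the maximized local log-likelihood is integrated over a circle or sphere, every observation receives total weight one, whatever the concentration. We show that any exponential bound for *parametric* likelihood ratios then passes to this integral without loss. This gives an oracle inequality with no condition on the design (Theorem 3). It also gives a consistent refined rule and simultaneous bands at the selected concentration (Theorem 4).

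The integrated local likelihood, and the averaged estimator in Corollary 1, are due to Huang and Chen (2008) and Härdle and Huang (2019). The latter explored an AIC-type version empirically and left bandwidth selection for further study. Our oracle inequality combines the argument of Barron and Cover (1991), localized as in Birgé (2006) and Zhang (2006), with the generalized Hölder inequality of Finner (1992). Pointwise adaptive local likelihood methods, based on comparing fits, appear in Polzehl and Spokoiny (2006). Simultaneous bands were studied by Xia (1998) for least squares and by Claeskens and Van Keilegom (2003) for local likelihood.

Section 2 defines the estimator and the selectors. Section 3 contains the inconsistency results, Section 4 the new rule, and Section 5 a discussion. Proofs are in the appendices.

## 2 Local likelihood estimation and the refined rule

### 2.1 The estimator

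Let $(\Theta_i,Y_i)$, $i\le n$, be independent copies of $(\Theta,Y)$, where $\Theta$ has density $f$ on the circle $\mathbb T$. The working log-likelihood is $y\eta-b(\eta)$, and the target $g$ satisfies $\mathbb E(Y\mid\Theta)=b'(g(\Theta))$. Put
$$\varepsilon_i=Y_i-b'(g(\Theta_i)),\qquad \sigma^2(\theta)=\operatorname{Var}(Y\mid\Theta=\theta),\qquad v=b''(g).$$
We do not require $\sigma^2=v$, so $b(\eta)=\eta^2/2$ covers heteroscedastic least squares.

The kernel is the density $K_\kappa(\varphi)=c_\kappa K\{\kappa(1-\cos\varphi)\}$, and we write $h=\kappa^{-1/2}$. For $\theta\in\mathbb T$ and degree $p\in\{1,3\}$, let
$$k_i=K_\kappa(\Theta_i-\theta),\qquad u_i=\sin(\Theta_i-\theta)/h,\qquad z_i=(1,u_i,\dots,u_i^p)^\top .$$
Let $\hat\gamma$ maximize $\sum_ik_i\{Y_iz_i^\top\gamma-b(z_i^\top\gamma)\}$. Set $\hat\eta_i=z_i^\top\hat\gamma$, $\hat g(\theta)=\hat\gamma_0$ and $\hat\beta_j=\hat\gamma_j/h^j$. Then $\hat\beta_j$ estimates the $j$th Taylor coefficient $\beta_j(\theta)$ of $s\mapsto g(\theta+\arcsin s)$ at zero. In particular, $\beta_2=g''/2$ and $\beta_4=(g^{(4)}+4g'')/24$.

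All asymptotic results use the following conditions.

- **C1.** The functions $f$, $g$ and $\sigma^2$ are infinitely differentiable, $f$ and $\sigma^2$ are positive, and $\mathbb E(e^{c|\varepsilon_1|}\mid\Theta_1)\le C$ for some $c,C>0$.
- **C2.** The function $b$ is infinitely differentiable on $\mathbb R$, $b''>0$, and each derivative of $b$ grows at most exponentially.
- **C3.** The function $K$ is nonincreasing and Lipschitz, $K(0)>0$, and $0\le K(r)\le Ce^{-cr}$.

These cover normal, Poisson and Bernoulli responses, and the von Mises kernel.

Let $K_0(t)$ be the density on $\mathbb R$ proportional to $K(t^2/2)$, and let $\mu_2=\int t^2K_0$. Let $S$ and $S^*$ have entries $\int t^{j+l}K_0$ and $\int t^{j+l}K_0^2$, for $0\le j,l\le p$. Denote the diagonal entries of $S^{-1}S^*S^{-1}$ by $a_{p,0},\dots,a_{p,p}$. For $p=1$, the asymptotic integrated mean squared error is minimized by
$$h_{\rm opt}=\left\{\frac{a_{1,0}\int\sigma^2/(fv^2)}{n\mu_2^2\int (g'')^2}\right\}^{1/5}.$$
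For $p=3$ the optimal order is $n^{-1/9}$.

### 2.2 Selection of the smoothing parameter

Let $\mathbf Z$ have rows $z_i^\top$, let $W=\operatorname{diag}(k_i)$, and let $\Pi=W\mathbf Z(\mathbf Z^\top W\mathbf Z)^{-1}\mathbf Z^\top W$. Let $N^{-1}$ be the first diagonal entry of $(\mathbf Z^\top W\mathbf Z)^{-1}\mathbf Z^\top W^2\mathbf Z(\mathbf Z^\top W\mathbf Z)^{-1}$. The integrated residual squares criterion is
$$R_p(h)=\int_J\frac{\sum_ik_i\,\omega(\hat\eta_i,\hat g(\theta))\{Y_i-b'(\hat\eta_i)\}^2}{\operatorname{tr}W-\operatorname{tr}\Pi}\Big(1+\frac{p+1}{N}\Big)d\theta ,\tag{1}$$
where $J=\mathbb T$ unless stated otherwise. The weight $\omega(\eta,\eta_0)$ is smooth, with derivatives of at most exponential growth. Three choices are of interest:

- $\omega=1$ gives the criterion CRSC of Alonso-Pena et al. (2022);
- $\omega=b''(\eta_0)^{-2}$ gives their extended criterion ECRSC;
- $\omega=b''(\eta)^{-2}$ gives the version based on the usual Fisher scoring residuals.

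Bandwidths range over the fine grid $\mathcal G_n=\{2^{j/n}:j\in\mathbb Z\}$. If $\tilde h_p$ minimizes (1), the selected bandwidth is $\xi\tilde h_p$, where $\xi>0$ is a constant determined by the kernel and the degree.

The refined rule starts from a cubic fit with a pilot bandwidth $h^*$, classically $h^*=\xi\tilde h_3$. It forms
$$o_i=\hat\beta_2\sin^2(\Theta_i-\theta)+\hat\beta_3\sin^3(\Theta_i-\theta).$$
For the fit with $p=1$ and bandwidth $h$, the bias and variance estimates are
$$\hat B=e_1^\top\Big\{\sum_ik_iz_iz_i^\top b''(\hat\eta_i+o_i)\Big\}^{-1}\sum_ik_iz_i\{b'(\hat\eta_i+o_i)-b'(\hat\eta_i)\},$$
$$\hat V=\hat s^2\,e_1^\top\hat\Sigma^{-1}\mathbf Z^\top W^2\mathbf Z\,\hat\Sigma^{-1}e_1,\qquad \hat\Sigma=\sum_ik_iz_iz_i^\top b''(\hat\eta_i).$$
Here $e_1$ is the first unit vector and $\hat s^2(\theta)$ is the kernel-weighted mean of the squared pilot residuals. If $\sigma^2=v$, one may instead take $\hat s^2=b''(\hat g)$. The refined bandwidth $\hat h$ minimizes
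$$\int_{\mathbb T}(\hat B^2+\hat V)\,d\theta.\tag{2}$$
We write $\mathrm{ISE}(h)=\int_J(\hat g-g)^2$ for the error of the fit with $p=1$.

## 3 Asymptotic properties of the residual squares criterion

### 3.1 Least-squares case

In this subsection $b(\eta)=\eta^2/2$, $\omega=1$, and the errors are conditionally normal. Both criteria are minimized over $\mathcal H_n=\mathcal G_n\cap[n^{-1+\zeta},n^{-\zeta}]$, for a fixed $0<\zeta<1/12$. Define
$$I=\int_J\frac{\sigma^2}{f},\qquad B_p=(p+1)a_{p,0}I,\qquad C_p=c_p\int_J\beta_{p+1}^2,$$
where $c_p$ is the minimum of $\int\{t^{p+1}-q(t)\}^2K_0(t)\,dt$ over polynomials $q$ of degree at most $p$.

**Proposition 1.** *Assume C1 and C3, and let $J$ be $\mathbb T$ or an arc. Uniformly on $\mathcal H_n$,*
$$R_p(h)=T(h)+\{C_p+o_P(1)\}h^{2p+2}+\frac{B_p+o_P(1)}{nh},\qquad T(h)=\int_J\frac{\sum_ik_i\varepsilon_i^2}{\sum_ik_i}\,d\theta .$$

The usual justification of the criterion treats $T(h)$ as free of $h$. The next result shows when this is legitimate.

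**Theorem 1.** *Assume C1 and C3. In (a)–(c) let $J=\mathbb T$, and in (b) and (c) assume $C_3>0$.*

*(a) Suppose that $A=\mu_2\int(\sigma^2)'f'/f>0$. Put $c_*=(B_3/2A)^{1/3}$ and $\rho_0=\{a_{1,0}/(4\mu_2^2a_{3,2})\}^{1/5}$. Then, in probability,*
$$n^{1/3}\tilde h_3\to c_*,\qquad n^{1/3}\hat h\to\rho_0\xi c_*,\qquad n^{2/3}\,\mathrm{ISE}(\hat h)\to\frac{a_{1,0}I}{\rho_0\xi c_*}.$$
*By contrast, $\min_{\mathcal H_n}\mathrm{ISE}=O_P(n^{-4/5})$.*

*(b) Suppose that $\sigma$ is constant and $f$ is not. There are random variables $Z_n$, converging in law to a nondegenerate centered normal variable, such that*
$$\tilde h_3=\{1+o_P(1)\}\begin{cases}(B_3/2Z_n)^{1/3}\,n^{-1/6},&Z_n>0,\\ (|Z_n|/4C_3)^{1/6}\,n^{-1/12},&Z_n<0.\end{cases}$$

*(c) If $\sigma$ and $f$ are constant, then $n^{1/9}\tilde h_3\to(B_3/8C_3)^{1/9}$ in probability.*

*(d) Suppose that $\sigma$ and $f$ are constant, that $J$ is an arc of length less than $2\pi$, and that $C_1>0$. For every $\epsilon>0$, with probability tending to one,*
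$$\tilde h_1>n^{-1/7-\epsilon}\qquad\text{and}\qquad \mathrm{ISE}(\xi\tilde h_1)>n^{-4/7-\epsilon}.$$

Part (a) shows that the second stage does not repair the pilot. In part (b), the *order* of the pilot is decided by an asymptotically fair coin, and both outcomes are wrong. The normal models simulated by Alonso-Pena et al. (2022) have uniform design and constant variance, which is the favourable case (c).

*Remark 1.* The proof of (d) does not use periodicity. It applies without change to ordinary local linear regression with a uniform design on an interval, when $J$ is a compact interval inside the support. The direct selector of Fan and Gijbels (1995) is thus inconsistent in the simplest model for which it was intended.

*Remark 2.* The conditional expectation of the integrand in (1) contains the term $\mu_2\kappa^{-1}\{(\sigma^2)''/2+(\sigma^2)'f'/f\}$. This term is missing from Proposition 1 of Alonso-Pena et al. (2022), which therefore needs a further assumption, such as locally constant variance. Parts (b) and (d) show that the selector can fail even under that assumption.

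### 3.2 General case

Let $\tau(x,\theta)=\omega(g(x),g(\theta))\sigma^2(x)$. Denote its partial derivatives by subscripts, and put $\chi(\theta)=\tau_x(\theta,\theta)$. Let $\omega_1,\omega_2$ be the partial derivatives of $\omega$ at $(g(\theta),g(\theta))$. Define
$$A_3=\mu_2\int\Big\{\tfrac12\tau_{xx}(\theta,\theta)+\chi\frac{f'}{f}\Big\}d\theta,\qquad A_1=A_3+\frac{\mu_2}{2}\int\omega_2\sigma^2g''.$$

We say that the intervals $\mathcal I_n$ are *excluded* if, with probability tending to one,
$$R_p(h)>\min\{R_p(h/2),R_p(2h)\}\qquad\text{for all }h\in\mathcal G_n\cap\mathcal I_n.$$
The minimizer over any search range containing $\frac12\mathcal I_n$ and $2\mathcal I_n$ then lies outside $\mathcal I_n$.

**Theorem 2.** *Assume C1–C3 and let $\epsilon>0$.*

*(a) If $p\in\{1,3\}$ and $A_p\ne0$, then $[n^{-1/3+\epsilon},h_0]$ is excluded, for some constant $h_0>0$.*

*(b) If $p=3$ and $\chi$ is not constant, then $[n^{-1/8+\epsilon},n^{-1/10-\epsilon}]$ is excluded.*

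For small $\epsilon$, both intervals contain the optimal order. If $\sigma^2=v$, the three choices of $\omega$ give $\chi=v'$, $\chi=-(1/v)'$ and $\chi=(1/v)'$. By periodicity, each is constant only when $v$ is. Hence, **for Poisson and Bernoulli responses, the pilot has the wrong order for every nonconstant $g$ and every design satisfying C1**, including the uniform design.

For normal responses $\chi=(\sigma^2)'$. When $C_3>0$, Theorems 1 and 2 together show that the pilot has order $n^{-1/9}$ if and only if $f$ and $\sigma$ are both constant.

## 4 Selection by integrated local likelihood

### 4.1 Finite-sample theory for hyperspherical covariates

Let $x_1,\dots,x_n$ be arbitrary fixed points of $\mathbb S^d$, and let $Y_1,\dots,Y_n$ be independent. Random designs are covered by conditioning. For $\theta\in\mathbb S^d$ put $k_i=c_\kappa K\{\kappa(1-\theta^\top x_i)\}$, normalized so that
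$$\int_{\mathbb S^d}k_i\,d\theta=1\qquad\text{for every }i\text{ and }\kappa.\tag{3}$$
Each pair $(\theta,\kappa)$ has a set $\mathcal B_{\theta,\kappa}$ of local parameters, with working log-likelihoods $\ell_i(\beta)$ that depend on the responses only through $Y_i$. Let $\hat\beta_{\theta,\kappa}$ be a measurable maximizer of $\sum_ik_i\ell_i(\beta)$, and define
$$\mathcal M(\kappa)=\int\sum_ik_i\ell_i(\hat\beta_{\theta,\kappa})\,d\theta,\qquad D(\kappa)=\int\max_ik_i\,d\theta .$$
Given a finite set $\mathcal K$ of candidates, we select
$$\hat\kappa=\arg\max_{\kappa\in\mathcal K}\{\mathcal M(\kappa)-2\Lambda D(\kappa)\}.\tag{4}$$

The constant $\Lambda$ is the cost of one parametric fit. To define it, let $\ell_i^\circ$ be the working log-likelihood of $Y_i$ at the truth, which does not depend on $\theta$ or $\kappa$. Put $l_i=\ell_i-\ell_i^\circ$, and let $\Delta_i(\beta)\ge0$ be nonrandom losses. Let $w_i=k_i/\max_jk_j$; points $\theta$ where all the $k_i$ vanish play no role.

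- **C4.** For some $\lambda>0$, all $\theta$ and $\kappa$, and every nonempty $E\subset\{1,\dots,n\}$,
$$\mathbb E\exp\Big(\lambda\sup_{\beta\in\mathcal B_{\theta,\kappa}}\Big[\sum_{i\in E}\{l_i(\beta)+2\Delta_i(\beta)\}-\sum_{i=1}^nw_i\Delta_i(\beta)\Big]\Big)\le e^{\lambda\Lambda}.$$

The loss and the approximation error are
$$\mathcal L(\kappa)=\int\sum_ik_i\Delta_i(\hat\beta_{\theta,\kappa})\,d\theta,\qquad \mathcal A(\kappa)=\int\inf_\beta\sum_ik_i\,\mathbb E\{-l_i(\beta)\}\,d\theta .$$
For genuine likelihoods, $\mathbb E(-l_i)$ is a Kullback–Leibler divergence.

**Theorem 3.** *Under C4, for every $n$, every $d$ and every design,*
$$\mathbb E\{\mathcal L(\hat\kappa)+\Lambda D(\hat\kappa)\}\le\min_{\kappa\in\mathcal K}\{\mathcal A(\kappa)+2\Lambda D(\kappa)\}+\lambda^{-1}\log|\mathcal K|.$$

Condition C4 holds widely, with $\Lambda$ free of $n$ and of the design.

**Proposition 2.** *(i) Let $\ell_i(\beta)=\log p_{i,\beta}(Y_i)$ for arbitrary densities $p_{i,\beta}$, and let $\mathcal B_{\theta,\kappa}$ be countable. Let $p_i^\circ$ be the true densities and $H_i^2(\beta)=\int(\sqrt{p_{i,\beta}}-\sqrt{p_i^\circ})^2$. Then C4 holds with $\lambda=1/2$ and $\Delta_i=H_i^2/2$, provided that*
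$$\sum_\beta\exp\Big\{-\tfrac14\sum_iw_iH_i^2(\beta)\Big\}\le e^{\Lambda/2}\qquad\text{for all }\theta,\kappa.$$
*In particular, let $q\ge1$, and suppose that for all $r\ge\sqrt q$ at most $(C_0r/\sqrt q)^q$ parameters satisfy $\sum_iw_iH_i^2\le r^2$. Then one may take $\Lambda=Cq$, with $C$ depending only on $C_0$.*

*(ii) Assume C2, $\mathbb EY_i=b'(g(x_i))$, $|g|\le M$, and $\mathbb Ee^{s\varepsilon_i}\le e^{c_0s^2}$ for $|s|\le s_0$. Let $\mathcal B_{\theta,\kappa}$ be the intersection of $[-M,M]^n$ with a linear space of dimension at most $q$, and let $\ell_i(\eta)=Y_i\eta_i-b(\eta_i)$. Put $b_*=\min_{[-M,M]}b''$. Then C4 holds with*
$$\Delta_i=b_*\{\eta_i-g(x_i)\}^2/8$$
*and any $\Lambda\ge Cq$, where $\lambda$ and $C$ depend only on $b_*,M,c_0,s_0$.*

Part (i) needs no differentiability, concavity or correct specification. Its counting condition is the usual one for a net in a family of finite metric dimension (Birgé, 2006). Part (ii) needs no discretization. Neither part involves the eigenvalues of a local design matrix.

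**Corollary 1.** *In Proposition 2(ii), assume C3, use polynomials of any fixed degree $p$ on $\mathbb R^{d+1}$, and let $\mathcal K=\{2^j:0\le j\le2\log_2n\}$. Suppose that:*

- *$g$ extends to $\mathbb R^{d+1}$ with Hölder norm of order $s$ at most $L$, where $0<s\le p+1$, and $M$ bounds its Taylor polynomials on the sphere;*
- *for some $m\in[1,d]$ and every $r\le1$, the design is covered by $Lr^{-m}$ balls of radius $r$.*

*Let $\tilde g_i=\int k_i\hat\eta_i\,d\theta$, computed at $\hat\kappa$. Then, uniformly over such functions and designs,*
$$\frac1n\sum_i\mathbb E\{\tilde g_i-g(x_i)\}^2\le Cn^{-2s/(2s+m)}.$$

The rule uses neither $s$ nor $m$. For $L$ large enough, every design satisfies the covering condition with $m=d$, and the rate is then the minimax rate of Stone (1982).

### 4.2 The refined rule and simultaneous confidence bands

We return to the circle. Apply (4) as in Proposition 2(ii), with cubic sine-polynomials, a fixed admissible $\Lambda$, and candidates $h\in\mathcal G_n\cap[1/n,1]$. Take any
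$$M\ge\sup_{x,\theta}\Big|\sum_{j\le3}\beta_j(\theta)\sin^j(x-\theta)\Big|.$$
Use $h^*=\hat\kappa^{-1/2}$ as the pilot, and leave the second stage unchanged. Thus $\hat h$ minimizes (2) over $\mathcal G_n\cap[n^{-1+\zeta},h_0]$, where $h_0$ is a sufficiently small constant.

Let $\varepsilon_i^*$ be standard normal variables, independent of each other and of the data. Let $\hat c_\alpha$ be the $(1-\alpha)$-quantile, given the data, of
$$\sup_\theta\Big|\sum_ik_i\varepsilon_i^*\Big|\Big/\Big(\sum_ik_i^2\Big)^{1/2},$$
computed at $\hat h$.

**Theorem 4.** *Assume C1–C3 and $g^{(4)}+4g''\not\equiv0$.*

*(a) Both $n^{1/9}h^*$ and its reciprocal are bounded in probability.*

*(b) $\hat h/h_{\rm opt}=1+O_P\{n^{-1/5}(\log n)^{1/4}\}$.*

*(c) With $\hat g$, $\hat B$ and $\hat V$ computed at $\hat h$,*
$$\mathbb P\big\{|\hat g(\theta)-\hat B(\theta)-g(\theta)|\le\hat c_\alpha\hat V(\theta)^{1/2}\text{ for all }\theta\in\mathbb T\big\}\to1-\alpha .$$

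For comparison, cross-validation in kernel least squares has relative error of order $n^{-1/10}$ (Härdle, Hall and Marron, 1988).

## 5 Discussion

The weak point of the refined rule is its pilot. The residual squares criterion divides by the local sample size before integrating, which destroys identity (3). Criterion (4) preserves that identity, and the refined rule then has the properties expected of it.

Some limits of these results should be stated.

- The loss of rate of the final refined estimator is proved for least squares. For other likelihoods, Theorem 2 concerns the pilot and the direct selector.
- The harmful terms overtake the intended ones only by small powers of $n$. The theorems are therefore compatible with good performance in moderate samples.
- The penalty constant in Proposition 2(ii) is not optimized, and it requires bounds on $g$ and on the error tails.
- The coverage in Theorem 4(c) holds for each fixed smooth $g$. It is not claimed uniformly over Hölder classes.

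## Appendix A. Preliminary results

Constants $c,C>0$ may change from line to line. A bound holds *uniformly* if, on an event of probability tending to one, it holds for all $\theta$ and all $h\in\mathcal G_n\cup\xi\mathcal G_n$ in the stated range. There are $O(n\log n)$ such bandwidths. We write $P_n$ and $P$ for the empirical mean and the expectation in $(x,y)=(\Theta,Y)$, and drop the index $i$. Put
$$a=\Big(\frac{\log n}{nh}\Big)^{1/2},\qquad\delta=a+h^{p+1},\qquad t=\frac2h\sin\frac{x-\theta}2\quad(|x-\theta|\le\pi).$$
Then $|u|\le|t|\le2/h$ and $k=h^{-1}K_0(t)\{1+O(h^2)\}$. We use two standard facts.

**(F1)** For smooth $G(x,\theta)$, the integral of $ku^jG$ in $x$ or in $\theta$ has an expansion in powers of $h$ to any order. The coefficients are smooth, the remainders are uniform, and only powers with the parity of $j$ occur. The same holds with $hk^2$ in place of $k$.

To see this, change variable to $t$, discard the exponentially small contribution of $|t|>1/h$, and apply Taylor's formula. In particular, $\int kG\,dx=G+\frac12\mu_2h^2G_{xx}+O(h^4)$, evaluated at $x=\theta$. The symmetric formula holds for the integral in $\theta$.

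**(F2)** Suppose that $|\psi_{\theta,h}|\le Ch^{-1}e^{-ct^2}(1+y^2)$ and that $\psi_{\theta,h}$ is Lipschitz in $\theta$ with constant $n^C(1+y^2)$. Then $(P_n-P)\psi_{\theta,h}=O(a)$ uniformly for $cn^{-1+\zeta}\le h\le1$. Also, $(P_n-P)\psi=O\{(\log n/n)^{1/2}\}$ simultaneously for polynomially many functions with $|\psi|\le C(1+y^2)$.

Both statements follow by truncating $Y$ at $\log^2n$ and applying Bernstein's inequality. A union bound covers the bandwidths and a polynomially fine net of values of $\theta$.

Consequently, uniformly,
$$P_nk=f+O(h^2+a),\quad P_n[kzz^\top]=fS+O(h+a),\quad hP_n[k^2zz^\top]=fS^*+O(h+a).\tag{5}$$
Let $\gamma^\circ=(h^j\beta_j)_{j\le p}$. The function $\eta^\circ=z^\top\gamma^\circ$ is smooth in $(x,\theta)$ and does not depend on $h$. It satisfies
$$g(x)-\eta^\circ=\beta_{p+1}h^{p+1}u^{p+1}+O(h^{p+2}|t|^{p+2}).\tag{6}$$

**Lemma 1.** *Let $U=P_n[kz\{y-b'(\eta^\circ)\}]$ and $\Sigma=P[kzz^\top b''(\eta^\circ)]=fvS+O(h)$. For some $h_0>0$, uniformly for $h\in[n^{-1/3+\epsilon},h_0]$, the maximizer $\hat\gamma$ exists and*
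$$\hat\gamma-\gamma^\circ=\Sigma^{-1}U+O(\delta^2)=O(\delta).$$
*If $p=1$ or $b$ is quadratic, the range extends to $[cn^{-1+\zeta},h_0]$.*

*Proof.* By (F2) and (6), $U=O(\delta)$. On the ball $|\gamma-\gamma^\circ|\le L\delta$,
$$|z^\top(\gamma-\gamma^\circ)|\le\begin{cases}CL\delta(1+t^2),&p=1,\\ CL(\delta/h)(1+t^2),&p=3.\end{cases}$$
In the stated ranges the factor multiplying $1+t^2$ is arbitrarily small for small $h_0$ and large $n$. The only exception is quadratic $b$, where this is not needed. By C2 and C3, for any fixed $j$ and $l$,
$$k(1+|t|)^j\,|b^{(l)}(z^\top\gamma)|\le Ch^{-1}e^{-ct^2}.\tag{7}$$
The negative Hessian of $P_n[k\{yz^\top\gamma-b(z^\top\gamma)\}]$ is therefore $\Sigma+O(a+L\delta)$ on the ball, with eigenvalues at least $c$. For $L$ large, the objective on the boundary is smaller than at the center. Concavity places the maximizer inside the ball, and expanding the score equation gives the result. ∎

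In the range $[n^{-1/3+\epsilon},h_0]$, bound (7) also holds for products of derivatives of $b$ and $\omega$, for the same reason. For $p=1$, the lemma gives
$$\hat g-g=\frac{P_n[k\varepsilon]}{fv}+\tfrac12\mu_2h^2g''+O\{(h+a)\delta\}.\tag{8}$$

## Appendix B. Proofs of Proposition 1 and Theorem 1

We condition on the design whenever convenient, and write $\sigma_i=\sigma(\Theta_i)$. For a positive semidefinite matrix $Q$ depending only on the design, Lemma 1 of Laurent and Massart (2000) gives
$$|\varepsilon^\top Q\varepsilon-\mathbb E\varepsilon^\top Q\varepsilon|\le C\{(\|Q\|\operatorname{tr}Q\,\log n)^{1/2}+\|Q\|\log n\}$$
with conditional probability at least $1-n^{-4}$. Hence, for $h=O(n^{-\zeta})$ and simultaneously for $O(n^3)$ matrices,
$$\|Q\|\le\frac Cn,\quad\operatorname{tr}Q\le\frac C{nh}\quad\Longrightarrow\quad\varepsilon^\top Q\varepsilon=\mathbb E\varepsilon^\top Q\varepsilon+o\Big(\frac1{nh}\Big).\tag{9}$$

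*Proof of Proposition 1.* Put $s=\operatorname{tr}W$. Let $r$ be the residual vector of the weighted least-squares fit to the values $g(\Theta_i)$. By (5), (6) and (F2),
$$|r_i|\le Ch^{p+1}(1+|t_i|^{p+1}),\qquad r^\top Wr/s=h^{2p+2}\{c_p\beta_{p+1}^2+O(h+a)\}.\tag{10}$$
By (5), $\operatorname{tr}\Pi=O(1/h)$ and $N^{-1}=\{a_{p,0}+o(1)\}/(nhf)$. The criterion equals
$$\int_J\phi\,\{\varepsilon^\top W\varepsilon-\varepsilon^\top\Pi\varepsilon+2\varepsilon^\top Wr+r^\top Wr\}\,d\theta,$$
where
$$\phi=\frac1s\Big\{1+\frac{\operatorname{tr}\Pi}s+\frac{p+1}N+O\big((nh)^{-2}\big)\Big\}.$$
We treat the four terms in turn.

1. Since $\varepsilon^\top W\varepsilon/s=\sigma^2+o(1)$ uniformly, the first term is
$$T(h)+\int_J\frac{\sigma^2\operatorname{tr}\Pi}{s}\,d\theta+\frac{B_p+o(1)}{nh}.$$
2. The second is $-\varepsilon^\top Q\varepsilon$ with $Q=\int_J\phi\Pi\,d\theta$. Since $0\preceq\Pi\preceq W$ and $\int k_i\,d\theta=1$, (9) applies. The term equals $-\int_J\sigma^2\operatorname{tr}\Pi/s\,d\theta+o\{1/(nh)\}$.
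3. The third is a linear form in $\varepsilon$ with coefficients $O(h^{p+1}/n)$. It is uniformly $O\{h^{p+1}(\log n/n)^{1/2}\}$, which is $o\{h^{2p+2}+1/(nh)\}$.
4. By (10), the fourth is $\{C_p+o(1)\}h^{2p+2}$. ∎

*Proof of Theorem 1.* Write
$$T(h)=\int_J\bar\sigma^2\,d\theta+\frac1n\sum_i\pi_i(\varepsilon_i^2-\sigma_i^2),\qquad\bar\sigma^2=\frac{P_n[k\sigma^2(x)]}{P_nk},\qquad\pi_i=\int_J\frac{k_i}{P_nk}\,d\theta .$$
For $J=\mathbb T$, apply (F1) twice and use $(1/f)''-f''/f^2=-2(\log f)''/f$. This gives
$$\pi_i=\frac{1-\mu_2h^2(\log f)''(\Theta_i)}{f(\Theta_i)}+O(h^4+a).\tag{11}$$
If $f$ is constant, then for any $J$,
$$\pi_i=(K_\kappa*1_J)(\Theta_i)/f+O(a).\tag{12}$$
The remainders depend only on the design. By Bernstein's inequality, their contributions to $T(h)$ are uniformly at most a constant times
$$h^4(\log n/n)^{1/2}=o(h^2n^{-1/2})\qquad\text{and}\qquad a(\log n/n)^{1/2}=o\{1/(nh)\}.$$
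Below, $R^0$ denotes a random variable that does not depend on $h$.

**Parts (b) and (c).** Here $\bar\sigma^2=\sigma^2$. In (c), equation (12) gives $T(h)=R^0+o\{1/(nh)\}$, and Proposition 1 yields the claim. In (b), put
$$Z_n=-\frac{\mu_2}{\sqrt n}\sum_i\frac{(\log f)''(\Theta_i)}{f(\Theta_i)}(\varepsilon_i^2-\sigma^2).$$
By periodicity $(\log f)''\not\equiv0$, so $Z_n$ has a nondegenerate normal limit. Uniformly,
$$R_3(h)-R^0=\{Z_n+o_P(1)\}\frac{h^2}{\sqrt n}+\{C_3+o_P(1)\}h^8+\frac{B_3+o_P(1)}{nh}.$$
If $Z_n>0$, the first and third terms balance at order $n^{-1/6}$. If $Z_n<0$, the first and second balance at order $n^{-1/12}$. In each case the remaining term is positive everywhere and negligible at that order. Minimizing the two leading terms proves (b).

**Part (d).** We may take $\epsilon$ small. By (12), $T(h)=R^0+G_n(h)+o\{1/(nh)\}$, where
$$G_n(h)=\frac1{nf}\sum_iw_h(\Theta_i)(\varepsilon_i^2-\sigma^2),\qquad w_h=K_\kappa*1_J-1_J.$$
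We have $|w_h(x)|\le C\exp\{-c\operatorname{dist}(x,\partial J)^2/h^2\}$, and $|w_h|\ge1/4$ within distance $ch$ of $\partial J$. Thus $\operatorname{Var}G_n(h)\asymp h/n$. For $h'<h$, the correlation of $G_n(h)$ and $G_n(h')$ is $O\{(h'/h)^{1/2}\}$.

Bernstein's inequality gives $|G_n(h)|\le C(h\log n/n)^{1/2}$ uniformly. The other two terms in Proposition 1 are positive, so
$$R_1(h)-R^0\ge-Cn^{-4/7-\epsilon/2}(\log n)^{1/2}\qquad\text{for }h\le n^{-1/7-\epsilon}.\tag{13}$$

Now fix $L$ distinct exponents in $(1/7+\epsilon/4,\,1/7+\epsilon/2)$, and take grid points $h_1,\dots,h_L$ of the corresponding orders. By Lyapunov's theorem, the standardized variables $G_n(h_l)$ converge jointly to independent standard normals. With limiting probability $1-\Phi(1)^L$, one of them is below $-1$. At that bandwidth $h_l^4+1/(nh_l)=o\{(h_l/n)^{1/2}\}$, so
$$R_1(h_l)-R^0\le-cn^{-4/7-\epsilon/4}.$$
This is below the bound in (13). Since $L$ is arbitrary, $\mathbb P(\tilde h_1\le n^{-1/7-\epsilon})\to0$. By (8), $\mathrm{ISE}(\xi\tilde h_1)\ge c\tilde h_1^4$ with probability tending to one. As $\epsilon$ is arbitrary, (d) follows.

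**Part (a), the pilot.** The average $P_n[k\{\sigma^2(x)-\sigma^2(\theta)\}]$ has mean
$$\mu_2h^2\{f(\sigma^2)''/2+f'(\sigma^2)'\}+O(h^4)$$
and, by (F2), a centered part of size $O(ha)$. After division by $f$ and integration in $\theta$, the centered part becomes $(P_n-P)\psi_h$ with $|\psi_h|\le Ch$. Using $P_nk=f+O(h^2+a)$ and $\int(\sigma^2)''=0$, we obtain
$$\int\bar\sigma^2=\int\sigma^2+Ah^2+O\{h^4+h^2a+ha^2+h(\log n/n)^{1/2}\}.$$
The remainder is $o\{h^2+1/(nh)\}$ on $\mathcal H_n$. Together with (11) and Proposition 1, this gives
$$R_3(h)-R^0=\{A+o_P(1)\}h^2+\frac{B_3+o_P(1)}{nh}.$$
Hence $n^{1/3}\tilde h_3\to c_*$.

**Part (a), the second stage.** Let $\gamma^\varepsilon=(\mathbf Z^\top W\mathbf Z)^{-1}\mathbf Z^\top W\varepsilon$ be the noise part of a fit with bandwidth $h$. Let $\nu(\theta)$ be vectors depending only on the design, with norms between two positive constants. Cauchy–Schwarz and (5) give $(\nu^\top\gamma^\varepsilon)^2\le(C/n)\,\varepsilon^\top W\varepsilon$. So the quadratic form $\int(\nu^\top\gamma^\varepsilon)^2$ has operator norm $O(1/n)$. By (5) and (9),
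$$\int(\nu^\top\gamma^\varepsilon)^2d\theta=\frac{1+o(1)}{nh}\int\nu^\top S^{-1}S^*S^{-1}\nu\,\frac{\sigma^2}f\,d\theta,\tag{14}$$
simultaneously for $O(n^3)$ choices of $(h,\nu)$.

Consider all grid values $h^*\asymp n^{-1/3}$ and all $h\in\mathcal H_n$, and put $\rho=h/h^*$. With $\hat\gamma$ denoting the pilot coefficients,
$$\hat B=\rho^2(\lambda_2\hat\gamma_2+\rho\lambda_3\hat\gamma_3).$$
Here $\lambda_j$ is the intercept of the local linear fit to $u^j$ at bandwidth $h$. Uniformly, $\lambda_2=\mu_2+o(1)$ and $\lambda_3=o(1)$. The conditional means of $\hat\gamma_2$ and $\hat\gamma_3$ are $O(h^{*2})=o\{(nh^*)^{-1/2}\}$, so they are negligible.

Apply (14) to the pilot, with $\nu$ the unit vector proportional to $(0,0,\lambda_2,\rho\lambda_3)$. This gives $\int\hat B^2\ge c\rho^4/(nh^*)$ for all $\rho$. For bounded $\rho$, apply (14) without normalizing $\nu$. Since $\int\hat V=\{1+o(1)\}a_{1,0}I/(nh)$, criterion (2) then equals
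$$\{1+o(1)\}\frac I{nh^*}\Big(\mu_2^2a_{3,2}\rho^4+\frac{a_{1,0}}\rho\Big).$$
Therefore $\hat h/h^*\to\rho_0$.

Finally, use (14) with $p=1$ and $\nu=e_1$. The conditional bias is $O(h^2)$. Hence $\mathrm{ISE}(h)=\{1+o(1)\}a_{1,0}I/(nh)$ for $h\asymp n^{-1/3}$, and $\mathrm{ISE}(h)=O(n^{-4/5})$ for $h\asymp n^{-1/5}$. ∎

## Appendix C. Proof of Theorem 2

**Linearization.** Define
$$F(\gamma)=\omega(z^\top\gamma,\gamma_0)\{y-b'(z^\top\gamma)\}^2,\qquad F^\circ=F(\gamma^\circ),$$
$$f_h=Pk,\qquad m_h=P[kF^\circ]/f_h,\qquad\Gamma=P[k\nabla F(\gamma^\circ)].$$
Taylor's formula, (7), (F2) and Lemma 1 give
$$P_n[kF(\hat\gamma)]=P_n[kF^\circ]+\Gamma^\top\Sigma^{-1}U+O(\delta^2).$$
The integrand of (1) is this quantity multiplied by $1/P_nk+O\{1/(nh)\}$. Since $P_nk=f_h+O(a)$, the integrand equals $m_h+P_n\psi_{\theta,h}+O(\delta^2)$, where
$$\psi_{\theta,h}=\frac k{f_h}\Big[F^\circ-m_h+\Gamma^\top\Sigma^{-1}z\{y-b'(\eta^\circ)\}\Big].$$
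Put $\Psi_h=\int\psi_{\theta,h}\,d\theta$ and $\bar R(h)=\int m_h\,d\theta+P\Psi_h$. Then, uniformly,
$$R_p(h)=\bar R(h)+(P_n-P)\Psi_h+O(\delta^2).\tag{15}$$
By (F1), the functions $f_h,m_h,\Gamma,\Sigma$ have expansions in powers of $h$ with smooth coefficients. A second application of (F1) gives
$$\bar R(h)=\sum_{j=0}^6\bar R_jh^j+O(h^7),\qquad\Psi_h=\sum_{j=0}^2\Psi^{(j)}h^j+O\{h^3(1+y^2)\}.\tag{16}$$
Each $\Psi^{(j)}$ is a polynomial of degree at most two in $y$, with coefficients smooth in $x$.

**Part (a).** By (6) and (F1),
$$m_h=\tau+\mu_2h^2\Big(\tfrac12\tau_{xx}+\chi\frac{f'}f\Big)-1_{\{p=1\}}\tfrac12\mu_2h^2\omega_1\sigma^2g''+O(h^3),\tag{17}$$
where $\tau$ and $\tau_{xx}$ are evaluated at $(\theta,\theta)$. Also $P\psi_{\theta,h}=\Gamma^\top\Sigma^{-1}\mathbb EU/f_h$, which is $O(h^4)$ for $p=3$. For $p=1$,
$$\Gamma=f\sigma^2(\omega_1+\omega_2)e_1+O(h),\qquad\Sigma^{-1}\mathbb EU=\tfrac12\mu_2h^2g''e_1+O(h^3).$$
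Thus $\bar R_1=0$ and $\bar R_2=A_p$. By (15), (16) and (F2),
$$R_p(h)=R^0+A_ph^2+O\{h^3+h(\log n/n)^{1/2}+a^2\}.$$
For small $h_0$ and large $n$, the remainder is at most $|A_p|h^2/10$ on $[\frac12n^{-1/3+\epsilon},2h_0]$. Halving $h$ therefore lowers the criterion if $A_p>0$, and doubling $h$ lowers it if $A_p<0$.

**Part (b).** For $p=3$, equation (6) gives
$$\mathbb E(\Psi_h\mid\Theta=x)=\int k\,\frac{\tau(x,\theta)-m_h(\theta)}{f_h(\theta)}\,d\theta+O(h^4).$$
At $\theta=x$,
$$\frac{\partial^2}{\partial\theta^2}\,\frac{\tau(x,\theta)-\tau(\theta,\theta)}{f(\theta)}=-\frac{\tau_{xx}+2\tau_{x\theta}}f+\frac{2\chi f'}{f^2}.$$
Combine this with (F1), (17) and $\chi'=\tau_{xx}+\tau_{x\theta}$. The result is
$$\mathbb E(\Psi^{(2)}\mid\Theta=x)=-\mu_2\chi'(x)/f(x).$$
This function has mean zero and is not identically zero, so $\Psi^{(2)}$ has positive variance.

Put $Z_{n,j}=\sqrt n(P_n-P)\Psi^{(j)}$. Then $Z_{n,2}$ has a nondegenerate normal limit, and $Z_{n,1}$ either has one or vanishes identically. By (15) and (16),
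$$R_3(h)=R^0+\sum_{j=2}^6\bar R_jh^j+\frac{Z_{n,1}h+Z_{n,2}h^2}{\sqrt n}+O\Big\{h^7+h^3\Big(\frac{\log n}n\Big)^{1/2}+a^2\Big\}.$$
On $[\frac12n^{-1/8+\epsilon},2n^{-1/10-\epsilon}]$, each term in the list
$$h^2,\quad h^3,\quad h^4,\quad h^5,\quad n^{-1/2}h,\quad h^6,\quad n^{-1/2}h^2$$
exceeds the next by a positive power of $n$. The last exceeds the remainder in the same way.

Take the first term in the list whose coefficient does not vanish identically. Its coefficient is bounded away from zero in probability, and all the coefficients are tight. Hence, uniformly,
$$R_3(h)-R^0=\Omega_nh^j\{1+o_P(1)\},$$
with $j\ge1$ and $\Omega_n\neq0$ free of $h$. Halving or doubling $h$, according to the sign of $\Omega_n$, lowers the criterion. ∎

## Appendix D. Proofs for Section 4.1

We use the following inequality of Finner (1992). Let the $Y_i$ be independent, and let $F_E\ge0$ depend only on $(Y_i)_{i\in E}$. If weights $\varpi_E\ge0$ satisfy $\sum_{E\ni i}\varpi_E=1$ for every $i$, then
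$$\mathbb E\prod_EF_E^{\varpi_E}\le\prod_E(\mathbb EF_E)^{\varpi_E}.$$

*Proof of Theorem 3.* Fix $\kappa$. Let $X_{\theta,E}$ be the supremum in C4, and put
$$\mathcal N(\kappa)=\int\sup_\beta\sum_ik_i\{l_i(\beta)+\Delta_i(\beta)\}\,d\theta.$$
For $0<s<\max_ik_i$, let $E(\theta,s)=\{i:k_i>s\}$. Then
$$\sum_ik_i(l_i+\Delta_i)=\int_0^{\max_ik_i}\Big[\sum_{i\in E(\theta,s)}(l_i+2\Delta_i)-\sum_iw_i\Delta_i\Big]ds.$$
Moving the supremum inside the integral gives
$$\mathcal N(\kappa)\le\iint X_{\theta,E(\theta,s)}\,ds\,d\theta=\sum_E\varpi_E\bar X_E .$$
Here $\varpi_E$ is the measure of $\{(\theta,s):E(\theta,s)=E\}$, and $\bar X_E$ is the average of $X_{\theta,E}$ over that set.

The variable $\bar X_E$ depends only on $(Y_i)_{i\in E}$. By Jensen's inequality and C4, $\mathbb Ee^{\lambda\bar X_E}\le e^{\lambda\Lambda}$. Moreover, by (3),
$$\sum_{E\ni i}\varpi_E=\int k_i\,d\theta=1,\qquad\sum_E\varpi_E=D(\kappa).$$
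Finner's inequality now gives $\mathbb Ee^{\lambda\mathcal N(\kappa)}\le e^{\lambda\Lambda D(\kappa)}$. Consequently
$$\mathbb E\max_{\kappa\in\mathcal K}\{\mathcal N(\kappa)-\Lambda D(\kappa)\}\le\lambda^{-1}\log|\mathcal K|.\tag{18}$$

Put $\mathcal M_0(\kappa)=\mathcal M(\kappa)-\sum_i\ell_i^\circ$. By (3), $\mathcal M_0(\kappa)=\int\max_\beta\sum_ik_il_i(\beta)\,d\theta$. Hence $\mathcal L+\mathcal M_0\le\mathcal N$ and $\mathbb E\mathcal M_0\ge-\mathcal A$. For every $\kappa\in\mathcal K$, the definition of $\hat\kappa$ gives
$$\mathcal L(\hat\kappa)+\Lambda D(\hat\kappa)\le\{\mathcal N(\hat\kappa)-\Lambda D(\hat\kappa)\}-\{\mathcal M_0(\kappa)-2\Lambda D(\kappa)\}.$$
Take expectations and use (18). ∎

*Proof of Proposition 2.* (i) We have $\mathbb E\exp\{(l_i+H_i^2)/2\}\le(1-H_i^2/2)e^{H_i^2/2}\le1$. Bound the exponential of the supremum in C4 by the sum over $\beta$, and use independence. This gives the first claim. Under the counting condition, the sum in the statement is at most
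$$\sum_{j\ge0}\{C_0(j+1)\}^qe^{-qj^2/4}\le e^{Cq}.$$

(ii) Restrict all vectors to the coordinates in $E$. Let $\mathcal C$ be the resulting parameter set, which is compact, convex and symmetric, and let $g$ denote the vector of values $g(x_i)$. Strong convexity of $b$ gives
$$\sum_{i\in E}(l_i+2\Delta_i)\le\langle\varepsilon,\eta-g\rangle-\tfrac14b_*|\eta-g|^2.$$
Let $\eta^*$ be the Euclidean projection of $g$ on $\mathcal C$. Then $|\eta-g|^2\ge|\eta-\eta^*|^2+|\eta^*-g|^2$ for $\eta\in\mathcal C$. So the supremum in C4 is at most $X_1+X_2$, where
$$X_1=\langle\varepsilon,\eta^*-g\rangle-\tfrac14b_*|\eta^*-g|^2,\qquad X_2=\sup_{u\in2\mathcal C}\{\langle\varepsilon,u\rangle-\tfrac14b_*|u|^2\}.$$
Take $\lambda=\min\{s_0/(8M),\,b_*/(256c_0)\}$. Then $\mathbb Ee^{2\lambda X_1}\le1$.

For $j\ge0$, the set $T_j=\{u\in2\mathcal C:|u|\le2^j\}$ is a symmetric convex body of dimension at most $q$. It is covered by $5^q$ translates of $T_j/2$ centered in $T_j$. Therefore $\sup_{T_j}\langle\varepsilon,u\rangle$ is at most twice the maximum over these centers, and
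$$\mathbb E\exp\Big\{2\lambda\sup_{T_j}\langle\varepsilon,u\rangle\Big\}\le5^q\exp(16\lambda^2c_04^j).$$
Since $|u|^2\ge4^{j-1}$ on $T_j\setminus T_{j-1}$,
$$\mathbb Ee^{2\lambda X_2}\le5^q\Big\{e^{16\lambda^2c_0}+\sum_{j\ge1}e^{-\lambda b_*4^j/16}\Big\}\le C5^q.$$
The Cauchy–Schwarz inequality completes the proof. ∎

*Proof of Corollary 1.* By C3, $k_i\le C\kappa^{d/2}e^{-c\kappa|\theta-x_i|^2}$. Using the Taylor polynomial of $g$ at $\theta$ gives
$$\mathcal A(\kappa)\le C\sum_i\int k_i|\theta-x_i|^{2s}\,d\theta\le Cn\kappa^{-s}.$$
Cover the design by $L\kappa^{m/2}$ balls of radius $\kappa^{-1/2}$. The maximum of $k_i$ over the points in one ball has integral at most $C$, so $D(\kappa)\le C\kappa^{m/2}$. By (3) and Jensen's inequality,
$$\sum_i\{\tilde g_i-g(x_i)\}^2\le8\mathcal L(\hat\kappa)/b_*.$$
Apply Theorem 3 with $\kappa\asymp n^{2/(2s+m)}$. ∎

## Appendix E. Proof of Theorem 4

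**Part (a).** For every design, (6) gives $\mathcal A(\kappa)\le Cnh^8$, and $D(\kappa)\le C/h$. Theorem 3, applied conditionally on the design, yields
$$\mathcal L(\hat\kappa)+D(\hat\kappa)=O_P(n^{1/9}).$$
With probability tending to one, every arc of length $n^{-1/2}$ contains a design point. On that event $D(\kappa)\ge c\min(h^{-1},n^{1/2})$ for all candidates. Hence $1/h^*=O_P(n^{1/9})$.

Next, $\mathcal L(\kappa)\ge(b_*/8)\int r^\top Wr\,d\theta$, with $r$ as in (10). That estimate involves only the design, and it holds for $h\in[n^{-1/2},h_1]$ with a small constant $h_1$. Since $\beta_4\not\equiv0$, it gives $\mathcal L(\kappa)\ge cnh^8$ on this range. Since $K$ is nonincreasing, the weights for $h>h_1$ are at least a constant times those at the largest grid point below $h_1$. So $\mathcal L(\kappa)\ge cn$ there. It follows that $h^*=O_P(n^{-1/9})$.

**Part (b).** By (a) and Lemma 1, uniformly in $\theta$,
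$$\hat\beta_2=g''/2+O_P\{n^{-2/9}(\log n)^{1/2}\},\qquad\hat\beta_3=O_P(1).$$
The mean of the squared pilot residuals is $\sigma^2+O_P(n^{-2/9})$. The offsets $o_i=h^2\hat\beta_2u_i^2+h^3\hat\beta_3u_i^3$ are bounded, and they are $O(h^2t_i^2)$.

Now take $p=1$, so that $\delta=h^2+a$. By (F1) and (F2),
$$P_n[ku^jv(x)]=\begin{cases}fv\int t^jK_0+O(\delta),&j\text{ even},\\ O(h+a),&j\text{ odd}.\end{cases}$$
The analogous statement holds for $hP_n[k^2u^j]$. By Lemma 1 and (7), replacing $v(x)$ by $b''(\hat\eta)$ or $b''(\hat\eta+o)$ changes these averages by $O(\delta)$. Since $(h+a)^2=O(\delta)$, inverting the $2\times2$ matrices gives
$$\hat B=h^2\{\mu_2\hat\beta_2+O(\delta)\},\qquad\hat V=\frac{a_{1,0}\hat s^2}{nhfv^2}\{1+O(\delta)\}.\tag{19}$$
If $\hat s^2=b''(\hat g)$, it may be replaced here by $\sigma^2$.

Criterion (2) therefore equals
$$\{\hat C_1h^4+\hat C_2/(nh)\}\{1+O(\delta)\}.$$
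The coefficients $\hat C_1,\hat C_2$ are free of $h$. They are within $O_P\{n^{-2/9}(\log n)^{1/2}\}$ of $\mu_2^2\int(g'')^2/4$ and $a_{1,0}\int\sigma^2/(fv^2)$, respectively. So the minimizer $\bar h$ of the first factor has relative distance of that order from $h_{\rm opt}$.

At $h=x\bar h$, the first factor is its minimum times $(x^4+4/x)/5$. For small $h_0$ this first implies $\hat h/\bar h\to1$, and then
$$(\hat h/\bar h-1)^2=O_P\{n^{-2/5}(\log n)^{1/2}\}.$$
This proves (b).

**Part (c).** Define
$$X_h(\theta)=\frac{\sum_ik_i\varepsilon_i/\sigma(\Theta_i)}{(\sum_ik_i^2)^{1/2}},\qquad X_h^*(\theta)=\frac{\sum_ik_i\varepsilon_i^*}{(\sum_ik_i^2)^{1/2}}.$$
By (8), (19) and (F2), $(\hat g-\hat B-g)/\hat V^{1/2}=X_{\hat h}+O_P(n^{-c})$ uniformly in $\theta$.

Let $h'$ be the grid point nearest to $h_{\rm opt}$. If $|h/h'-1|\le n^{-1/6}$, C3 shows that the weights at $h$ and $h'$ differ by at most $Cn^{-c}h^{-1}e^{-ct^2}$. By (b) and (F2), we may thus replace $\hat h$ by $h'$ in both $X$ and $X^*$, with uniform error $O_P(n^{-c})$. By the Lipschitz property, replacing the suprema by maxima over $n^3$ equally spaced points costs no more.

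Condition on the design. The vector formed by $X_{h'}$ at these points is $n^{-1/2}$ times a sum of independent centered vectors. Its coordinates have unit variance, and it has the same covariance as the Gaussian vector formed by $X^*_{h'}$. For $b_n=C(h')^{-1/2}$, the coordinates of the summands have subexponential norm at most $b_n$. Their averaged third and fourth absolute moments are at most $b_n$ and $b_n^2$.

Under these conditions, Proposition 2.1 of Chernozhukov, Chetverikov and Kato (2017) bounds the difference between the two laws on rectangles by $C(b_n^2\log^7n/n)^{1/6}$, which tends to zero. By Nazarov's inequality (their Lemma A.1), the Gaussian maximum gives probability $O\{\epsilon(\log n)^{1/2}\}$ to any interval of length $\epsilon$. The $O_P(n^{-c})$ errors are therefore negligible.

Let $F_n$ be the distribution function of the maximum of $|X_{h'}^*|$ over these points, given the design. We have shown that $F_n(\hat c_\alpha)\to1-\alpha$ in probability. We have also shown that $F_n(\sup_\theta|\hat g-\hat B-g|/\hat V^{1/2})$ converges in law to the uniform distribution. This proves (c). ∎

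## References

Alonso-Pena, M., Gijbels, I. and Crujeiras, R. M. (2022). A general framework for circular local likelihood regression. arXiv:2211.10121.

Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. *IEEE Trans. Inform. Theory*, 37, 1034–1054.

Birgé, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.*, 42, 273–325.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.*, 45, 2309–2352.

Claeskens, G. and Van Keilegom, I. (2003). Bootstrap confidence bands for regression curves and their derivatives. *Ann. Statist.*, 31, 1852–1884.

Fan, J., Farmen, M. and Gijbels, I. (1998). Local maximum likelihood estimation and inference. *J. R. Stat. Soc. B*, 60, 591–608.

Fan, J. and Gijbels, I. (1995). Data-driven bandwidth selection in local polynomial fitting: variable bandwidth and spatial adaptation. *J. R. Stat. Soc. B*, 57, 371–394.

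Fan, J. and Gijbels, I. (1996). *Local Polynomial Modelling and Its Applications*. Chapman and Hall.

Fan, J., Gijbels, I., Hu, T.-C. and Huang, L.-S. (1996). A study of variable bandwidth selection for local polynomial regression. *Statist. Sinica*, 6, 113–127.

Fan, J., Heckman, N. E. and Wand, M. P. (1995). Local polynomial kernel regression for generalized linear models and quasi-likelihood functions. *J. Amer. Statist. Assoc.*, 90, 141–150.

Fan, J. and Huang, L.-S. (1999). Rates of convergence for the pre-asymptotic substitution bandwidth selector. *Statist. Probab. Lett.*, 43, 309–316.

Finner, H. (1992). A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.*, 20, 1893–1901.

Härdle, W., Hall, P. and Marron, J. S. (1988). How far are automatically chosen regression smoothing parameters from their optimum? *J. Amer. Statist. Assoc.*, 83, 86–95.

Härdle, W. K. and Huang, L.-S. (2019). Analysis of deviance for hypothesis testing in generalized partially linear models. *J. Bus. Econom. Statist.*, 37, 322–333. arXiv:2009.04252.

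Huang, L.-S. and Chen, J. (2008). Analysis of variance, coefficient of determination and F-test for local polynomial regression. *Ann. Statist.*, 36, 2085–2109.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.*, 28, 1302–1338.

Polzehl, J. and Spokoiny, V. (2006). Propagation-separation approach for local likelihood estimation. *Probab. Theory Related Fields*, 135, 335–362.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.*, 10, 1040–1053.

Tibshirani, R. and Hastie, T. (1987). Local likelihood estimation. *J. Amer. Statist. Assoc.*, 82, 559–567.

Xia, Y. (1998). Bias-corrected confidence bands in nonparametric regression. *J. R. Stat. Soc. B*, 60, 797–811.

Zhang, T. (2006). From ε-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.*, 34, 2180–2210.
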